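\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Backward blow-up estimates for a parabolic system with absorption by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note deals with the competitive system
\[
\left\{
\begin{array}{c}
u_{t}-\Delta u+v^{p}=0,\\
v_{t}-\Delta v+u^{q}=0,
\end{array}
\right.
\]
where $p,q>0$ and $pq>1$. Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur showed that its positive solutions obey, locally in space, the universal bounds
\[
u(x,t)\leq Ct^{-a},\qquad v(x,t)\leq Ct^{-b},\qquad a=\frac{p+1}{pq-1},\quad b=\frac{q+1}{pq-1}.
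\]
We give a short proof, which consists in maximizing $\lambda^{b}u+\lambda^{a}v-\lambda^{a+b}$, minus an explicit barrier, with respect to $x$, $t$ and the additional variable $\lambda$. It covers the whole range $pq>1$ at once, without integral estimates, mean value inequalities or iteration.

\bigskip

\noindent\textbf{A.M.S. Classification: 35B45, 35B50, 35K57, 35K58.}
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^{N}$ is a domain, $N\geq1$, and $T\in(0,\infty]$. Our subject is the size, near $t=0$, of the solutions of
\begin{equation}
\left\{
\begin{array}{c}
u_{t}-\Delta u+v^{p}=0,\\
v_{t}-\Delta v+u^{q}=0,
\end{array}
\right. \label{sys}
\end{equation}
in $\Omega\times(0,T)$, for exponents $p,q>0$ with $pq>1$. We write $d(x)$ for the distance from $x$ to $\partial\Omega$, with $d\equiv\infty$ if $\Omega=\mathbb{R}^{N}$.\medskip

The model for this question is the single equation
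\begin{equation}
W_{t}-\Delta W+W^{Q}=0,\qquad Q>1, \label{sca}
\end{equation}
whose nonnegative subsolutions are bounded by $C(N,Q)\min(t,d^{2}(x))^{-1/(Q-1)}$, see \cite{BrFr}, \cite{MV}. As in the elliptic works of Keller \cite{Ke} and Osserman \cite{Os}, one only has to compare $W$ with a supersolution which is infinite on the boundary.\medskip

System (\ref{sys}) does not preserve the componentwise order, and its estimates have been obtained by other means. For the stationary system, Bidaut-V\'eron and Grillot \cite{BiGr} bounded isolated singularities by using spherical means and a bootstrap lemma. The parabolic estimate is the main result of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite[Theorem 1.1]{BGY}. Their proof starts from test function estimates in the manner of \cite{BiP}, and turns them into pointwise ones by a mean value inequality. When $\min(p,q)\leq1$ it needs two iterations: one for a mean value inequality in $L^{r}$, $r<1$, with an explicit dependence on the gap between two cylinders, and one for the bootstrap lemma. The same scheme is applied to quasilinear elliptic systems in \cite{BGY2}. Spherical means are also the basis of the recent Liouville theorems of Devine \cite{De} for elliptic systems with convex nonlinearities.\medskip

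Here we prove the estimate of \cite{BGY} at almost the same cost as the scalar one. With
\begin{equation}
a=\frac{p+1}{pq-1},\qquad b=\frac{q+1}{pq-1}, \label{ab}
\end{equation}
the statement is as follows.

\begin{theorem}
\label{main} Let $pq>1$. There is a constant $C_{0}=C_{0}(N,p,q)$ such that every nonnegative solution of (\ref{sys}), and more generally every pair of nonnegative functions $u,v\in C^{2,1}(\Omega\times(0,T))$ with
\begin{equation}
u_{t}-\Delta u+v^{p}\leq0,\qquad v_{t}-\Delta v+u^{q}\leq0, \label{sub}
\end{equation}
satisfies in $\Omega\times(0,T)$
\begin{equation}
u(x,t)\leq C_{0}\min(t,d^{2}(x))^{-a},\qquad v(x,t)\leq C_{0}\min(t,d^{2}(x))^{-b}. \label{uni}
\end{equation}
In particular, for any $\omega\subset\subset\Omega$ and any finite $T_{1}\in(0,T]$,
\begin{equation}
u(x,t)\leq Ct^{-a},\qquad v(x,t)\leq Ct^{-b},\qquad\forall(x,t)\in\omega\times(0,T_{1}), \label{back}
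\end{equation}
where $C$ depends only on $N,p,q,T_{1}$ and $\inf_{\omega}d$. If $\Omega=\mathbb{R}^{N}$, then (\ref{back}) holds in all of $\mathbb{R}^{N}\times(0,T)$ with $C=C_{0}$.
\end{theorem}

The proof works with the family of functions
\[
\lambda^{b}u+\lambda^{a}v-\lambda^{a+b},\qquad\lambda>0,
\]
and treats the scale $\lambda$ as one more variable in the maximum principle. Stationarity in $\lambda$ says that a weighted mean of $\lambda^{-a}u$ and $\lambda^{-b}v$ equals $1$. Hence both numbers are bounded, and one of them is at least $1$. This is all that is needed, and the convexity or concavity of the two powers plays no role.\medskip

The closest earlier argument is that of \cite[Proposition 3.4]{BGY}, which goes back to \cite{BiGr}. There the scalar comparison principle is applied to $(k+u)^{(q+1)/(p+1)}+v$. It requires $q\geq p>1$, and the resulting bound does not have the exponents (\ref{ab}) unless $p=q$. Our barrier is of the type used by Brezis and Friedman \cite{BrFr} for (\ref{sca}). Applying the maximum principle to affine combinations of the components is classical in the theory of invariant convex sets, see Weinberger \cite{We}. Letting the solution select the scale is also the idea behind the doubling method of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}, but we need no doubling lemma, limit problem or Liouville theorem. We are not aware of an earlier use of the above family.\medskip

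The theorems of \cite{BGY} on the initial trace and on removable singularities do not depend on (\ref{back}), and we do not return to them.

\section{Local a priori estimates}

As in \cite{BGY}, a solution of (\ref{sys}) is understood in the sense of distributions, with $u,v,u^{q},v^{p}$ locally integrable, and it is classical by the interior regularity theory of the heat equation. Indeed $u$ and $v$ are nonnegative subsolutions of that equation, hence locally bounded. They are then locally H\"older continuous, so are $u^{q}$ and $v^{p}$, and therefore $u,v\in C^{2,1}$. Thus it is enough to consider $C^{2,1}$ solutions of (\ref{sub}).\medskip

The only facts about the exponents that we use are
\begin{equation}
a>0,\qquad b>0,\qquad pb=a+1,\qquad qa=b+1. \label{rel}
\end{equation}

\begin{notation}
We put $L=\partial_{t}-\Delta$, $m=a+b$, $\kappa=m/\min(a,b)$, and
\[
w(x,t,\lambda)=\lambda^{b}u(x,t)+\lambda^{a}v(x,t)-\lambda^{m},\qquad\lambda\geq0.
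\]
The operator $L$ acts on $(x,t)$ only, with $\lambda$ held fixed.
\end{notation}

We begin with the information carried by the variable $\lambda$.

\begin{lemma}
\label{crit} Let $u,v\geq0$ satisfy (\ref{sub}). At any point where $\lambda>0$ and $\partial_{\lambda}w=0$,
\begin{equation}
w\leq\kappa\lambda^{m}\qquad\text{and}\qquad Lw\leq-\lambda^{m+1}. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
Set $U=\lambda^{-a}u$ and $V=\lambda^{-b}v$. The equation $\partial_{\lambda}w=0$ reads
\[
bU+aV=a+b.
\]
Hence $U+V\leq\kappa$ and $\max(U,V)\geq1$. The first inequality gives $w=\lambda^{m}(U+V-1)\leq\kappa\lambda^{m}$. The second one, with (\ref{sub}) and (\ref{rel}), gives
\[
Lw\leq-\lambda^{b}v^{p}-\lambda^{a}u^{q}=-\lambda^{m+1}(V^{p}+U^{q})\leq-\lambda^{m+1},
\]
as claimed.
\end{proof}

The theorem now follows from one application of the maximum principle.\medskip

\begin{proof}[Proof of Theorem \ref{main}]
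(i) \emph{The estimate at unit scale.} Let
\[
h(x,t)=1+t-|x|^{2},\qquad P=\{(x,t):t\leq0,\ h(x,t)>0\},
\]
and suppose that $u,v\geq0$ satisfy (\ref{sub}) in a neighbourhood of the compact set $\overline{P}$. In $P$ we have $h\leq1$ and $|x|\leq1$, so that, with $c=2m(2N+8m+5)$,
\begin{equation}
-L(h^{-2m})=2m\left((2N+1)h+4(2m+1)|x|^{2}\right)h^{-2m-2}\leq c\,h^{-2m-2}. \label{bar}
\end{equation}
Let $K=\kappa^{m+1}c^{m}$. We claim that
\[
H:=w-Kh^{-2m}\leq0\qquad\text{in }P\times[0,\infty).
\]
Suppose not. Since $u,v$ are bounded in $P$ and $a,b<m$, the function $w$ is bounded above, and it is negative for large $\lambda$, uniformly in $P$. Thus $H<0$ when $h$ is small, when $\lambda$ is large, and when $\lambda=0$. Consequently $H$ attains a positive maximum at some $(x,t,\lambda)\in P\times(0,\infty)$. At this point $\partial_{\lambda}w=0$, $H_{t}\geq0$ and $\Delta H\leq0$, so (\ref{key}) and (\ref{bar}) yield
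\[
0<H\leq\kappa\lambda^{m}-Kh^{-2m},\qquad0\leq LH\leq-\lambda^{m+1}+cKh^{-2m-2}.
\]
In terms of $s=\lambda h^{2}$, these inequalities say that $K<\kappa s^{m}$ and $s^{m+1}\leq cK$. Hence $s<c\kappa$, and then $K<\kappa(c\kappa)^{m}=K$, which is absurd. This proves the claim, and at $(x,t,\lambda)=(0,0,1)$ it gives
\begin{equation}
u(0,0)+v(0,0)\leq C_{0}:=1+K. \label{unit}
\end{equation}

(ii) \emph{Scaling.} Let $(u,v)$ be as in the theorem, let $(x_{0},t_{0})\in\Omega\times(0,T)$, and let $0<r<\min(t_{0},d^{2}(x_{0}))$. By (\ref{rel}), the functions
\[
r^{a}u(x_{0}+\sqrt{r}\,x,\,t_{0}+rt),\qquad r^{b}v(x_{0}+\sqrt{r}\,x,\,t_{0}+rt)
\]
satisfy (\ref{sub}) in a neighbourhood of $\overline{P}$. From (\ref{unit}) we get $r^{a}u(x_{0},t_{0})+r^{b}v(x_{0},t_{0})\leq C_{0}$, and (\ref{uni}) follows as $r$ increases to $\min(t_{0},d^{2}(x_{0}))$. If $\Omega=\mathbb{R}^{N}$, this minimum is $t_{0}$. Otherwise $\delta=\inf_{\omega}d$ is positive, and $\min(t,d^{2}(x))\geq t\min(1,\delta^{2}/T_{1})$ in $\omega\times(0,T_{1})$, which gives (\ref{back}).
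\end{proof}

\begin{remark}
\rm Both regimes of (\ref{uni}) are attained. By (\ref{rel}), for suitable positive constants, system (\ref{sys}) has the solution $(A_{1}t^{-a},B_{1}t^{-b})$ in any domain, and the stationary solution $(A_{2}x_{1}^{-2a},B_{2}x_{1}^{-2b})$ in the half-space $\{x_{1}>0\}$. The second example shows that for $\Omega\neq\mathbb{R}^{N}$ the time interval in (\ref{back}) must in general be bounded, as it is in the abstract of \cite{BGY}.

A bound in terms of $t$ and $d(x)$, with a constant $C(N,p,q)$, is asked for at the end of \cite[Section 3]{BGY}. It is written there with $t+d^{2}(x)$ in place of $\min(t,d^{2}(x))$. Either example rules out that form, and (\ref{uni}) is the corrected one.
\end{remark}

The next statement is not needed for Theorem \ref{main}, but it explains why a scalar barrier suffices. For every $pq>1$, a convex function of $(u,v)$ is a subsolution of an equation of type (\ref{sca}).

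\begin{proposition}
Let $pq>1$, and let $u,v\in C^{2,1}(\Omega\times(0,T))$ be positive and satisfy (\ref{sub}). Then $W=\max_{\lambda\geq0}w(\cdot,\cdot,\lambda)$ is positive, of class $C^{2,1}$, and
\[
W_{t}-\Delta W+(W/\kappa)^{Q}\leq0,\qquad\text{where}\quad\frac{1}{Q}=\frac{1}{p+1}+\frac{1}{q+1}<1.
\]
\end{proposition}

\begin{proof}
The maximum is positive, because $w>0$ for small $\lambda>0$. It is attained at the unique root $\lambda$ of $b\lambda^{-a}u+a\lambda^{-b}v=m$. The left-hand side has a negative derivative in $\lambda$, so this root is a smooth function of $(u,v)$, and $W\in C^{2,1}$. Fix a point, and let $\lambda_{0}$ be the root there. The function $W-w(\cdot,\cdot,\lambda_{0})$ is nonnegative and vanishes at that point. Therefore, at that point, Lemma \ref{crit} gives
\[
LW\leq Lw(\cdot,\cdot,\lambda_{0})\leq-\lambda_{0}^{m+1}\leq-(W/\kappa)^{1+1/m}.
\]
Finally $1+1/m=Q$ by (\ref{ab}).
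\end{proof}

\begin{remark}
\rm For $C^{2,1}$ functions, the proof of Theorem \ref{main} also applies when $\Delta$ is replaced in (\ref{sub}) by $\sum\alpha_{ij}(x,t)\partial_{i}\partial_{j}$, where the matrix $(\alpha_{ij})$ is symmetric, nonnegative and bounded. Only the constant $c$ in (\ref{bar}) changes, and neither continuity of the coefficients nor uniform ellipticity is required. On the other hand, unlike the integral method of \cite{BGY}, \cite{BGY2}, our argument needs the same operator in both inequalities.
\end{remark}

\textbf{Open problem:} We do not know whether (\ref{uni}) remains true for two different operators of this kind, when they are allowed to degenerate.

\end{document}
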